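\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[marginratio={1:1,1:1},totalwidth=400pt,totalheight=600pt]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\id}{id}

\title{Hermitian tensor products of $C^*$-algebras have a type I factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

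\begin{document}

\begin{abstract}
We prove that the projective tensor product of two $C^*$-algebras is hermitian if and only if one of them is of type I.
This holds for both the Banach space and the operator space projective norm.
For simple algebras that are not of type I we show that the spectral radius determines the Haagerup norm exactly, and the two projective norms up to a constant.
The proof carries Omland's perturbation argument for ICC groups over to irreducible representations without compact operators.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A$ and $B$ are $C^*$-algebras, not necessarily unital or separable.
On the algebraic tensor product $A\odot B$ we consider four norms,
\[
\norm{f}_{\min}\le\norm{f}_h\le\norm{f}_\wedge\le\norm{f}_\gamma .
\]
They are the minimal, the Haagerup, the operator space projective and the Banach space projective norm.
All four are submultiplicative, and all but the Haagerup norm make the involution isometric \cite{Blecher,EffrosRuan,Kumar}.
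The completions are written $A\otimes_\alpha B$.
Spectra in $A\otimes_\alpha B$ are computed after adjoining a unit, and $r_\alpha$ is the spectral radius.
A \emph{contraction} is an element of norm at most $1$.

A Banach $*$-algebra is \emph{hermitian} if its selfadjoint elements have real spectrum.
A $C^*$-algebra is of \emph{type I} if each of its nonzero quotients has a nonzero commutative hereditary $C^*$-subalgebra.
By theorems of Glimm and Sakai, this fails exactly when there is an irreducible representation whose image contains no nonzero compact operator \cite{Glimm,Sakai}, \cite[Section~IV.1.5]{Blackadar}.
Every $C^*$-algebra is hermitian.
We determine when this property survives in a projective tensor product.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{itemize}
\item[(a)] At least one of $A$ and $B$ is of type I.
\item[(b)] $A\otimes_\gamma B$ is hermitian.
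\item[(c)] $A\otimes_\wedge B$ is hermitian.
\item[(d)] Each of the six canonical maps between the four tensor products preserves spectra.
\item[(e)] At least one of these six maps preserves spectra.
\end{itemize}
\end{theorem}

The question of when a tensor product of hermitian algebras is hermitian goes back to Bonic \cite{Bonic}, who treated a commutative factor.
Leptin treated matrix algebras \cite{Leptin}.
For generalized $L^1$-algebras the question was pursued in \cite{Kugler,LeptinPoguntke,Poguntke}.
Kumar and Rajpal studied it for $A\otimes_\wedge B$ and obtained positive answers under hypotheses such as subhomogeneity \cite{KumarRajpal}.
In the other direction, Magajna found elementary operators on $B(H)$ with positive coefficients whose spectrum is not contained in $[0,\infty)$ \cite{Magajna}.
His examples imply that $B(H)\otimes_\gamma B(H)$ is not hermitian.
We know of no earlier characterization of the pairs $A,B$ with a hermitian tensor product.

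The failure of (b)--(e) outside type I comes from a quantitative statement.
For simple algebras it takes the following form.

\begin{theorem}\label{thm:norm}
Let $A$ and $B$ be simple and not of type I.
Put $k_h=1$, $k_\wedge=2$ and $k_\gamma=4$.
For $\alpha\in\{h,\wedge,\gamma\}$ and $f\in A\otimes_\alpha B$ we have
\[
k_\alpha^{-1}\norm{f}_\alpha\le\sup\{r_\alpha(fy):y=y^*\in A\otimes_\gamma B,\ \norm{y}_\gamma\le1\}\le\norm{f}_\alpha .
\]
Consequently, a bounded homomorphism from $A\otimes_\alpha B$ to a Banach algebra that preserves spectral radii is bounded below.
\end{theorem}

So in this case none of the three algebras is a proper dense inverse-closed subalgebra of any Banach algebra in which it embeds continuously.

The method is taken from Omland's proof that $\ell^1(G)$ is not hermitian for a nontrivial ICC group $G$ \cite{Omland}.
Here is how it works.
Fix $f$, suppose that $1+fy$ is invertible, and put $R=(1+fy)^{-1}f$.
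If $y$ is replaced by $y+\varepsilon b$, then $R$ is replaced by
\[
R-\varepsilon RbR+\varepsilon^2RbRbR-\dotsb .
\]
Suppose that a selfadjoint contraction $b$ can always be chosen so that the first two terms have norm close to $\norm{R}+\varepsilon\norm{R}^2$.
Then a step of length $s/\norm{R}$ multiplies $\norm{R}$ by about $1+s$.
The lengths of successive steps form a convergent series, while $\norm{R}$ tends to infinity.
In the limit $1+fy$ is not invertible.

Everything depends on the choice of $b$.
In \cite{Omland} it is built from a group element that keeps the terms of $RbR$ apart from each other and from the terms of $R$.
The $\ell^1$-norm then adds over disjoint supports.
A $C^*$-algebra has no supports, and no basis from which to pick a new letter.
We use instead that the Haagerup norm is a supremum of trace norms.
The trace norm is multiplicative on tensor products and additive on orthogonal sums.
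So we want $RbR$ to look like a tensor product of two copies of $R$, placed orthogonally to $R$ itself.

Compact operators are an obstruction.
If $p$ is a rank one projection and $R=i\,p\otimes p$, then $RbR$ is a real multiple of $p\otimes p$ for every selfadjoint $b$.
There is no gain of first order.
They turn out to be the only obstruction.
When there are no compact operators, Glimm's lemma supplies as many orthogonal copies of a state as we like.
Kadison's transitivity theorem then supplies a selfadjoint element that sends a given finite-dimensional space to these copies.
In this way the absence of compact operators replaces the ICC property, and type I replaces FC-hypercentrality.

Some of the ingredients have been used in nearby settings.
Norms of elementary operators on antiliminal algebras were computed in \cite{AMS}, and expressed through Gram matrices in \cite{Timoney}.
Lower bounds for $\sup_b\norm{RbR}$ belong to Mathieu's theory of ultraprime algebras \cite{Mathieu}.
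The link between quadratic growth of a condition number and the distance to a singularity appears in \cite{Demmel}.
For the type I direction we cut down by a minimal projection, a device familiar from \cite{LeptinPoguntke}.

We construct the separating elements in Section~\ref{sec:glimm} and estimate their effect in Section~\ref{sec:separation}.
The iteration is carried out in Section~\ref{sec:proof}, where we prove Theorem~\ref{thm:norm} and the necessity of (a).
In Section~\ref{sec:typeI} we treat type I algebras and complete the proof of Theorem~\ref{thm:main}.

\section{Glimm's lemma and separating elements}\label{sec:glimm}

Call a nonzero $C^*$-algebra $A\subseteq B(H)$ \emph{essential} if it is irreducible and contains no nonzero compact operator.
Put $\tilde A=A+\C1$.
If $k\in\tilde A$ is compact, then $Ak=\{0\}$ and so $k=0$.
Hence $\tilde A$ contains no nonzero compact operator either.
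For a unit vector $u$ we write $\omega_u(a)=\ip{au}{u}$.

The first lemma is due to Glimm, see \cite[11.2.1]{Dixmier}.
We give a proof of the version that we need.

\begin{lemma}\label{lem:glimm}
Let $A\subseteq B(H)$ be essential and let $E\subseteq H$ be a finite-dimensional subspace.
Every state on $\tilde A$ is a weak$^*$ limit of states $\omega_u$ with $u\perp E$.
\end{lemma}

\begin{proof}
Let $\Sigma_E$ be the weak$^*$ closure of $\{\omega_u:u\perp E,\ \norm{u}=1\}$.
Let $\Sigma$ be the intersection of these compact sets over all finite-dimensional $E$.

The set $\Sigma$ is convex.
Indeed, let $\varphi,\psi\in\Sigma$, let $0\le t\le1$, and fix $E$ and a finite set $F\subseteq\tilde A$.
Choose $u\perp E$ with $\omega_u$ close to $\varphi$ on $F$.
Then choose $v$ orthogonal to $E$, $u$, $Fu$ and $F^*u$ with $\omega_v$ close to $\psi$ on $F$.
The state given by $\sqrt t\,u+\sqrt{1-t}\,v$ agrees with $t\omega_u+(1-t)\omega_v$ on $F$.

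Now let $a\in\tilde A$ be positive.
The map from $\tilde A$ to the Calkin algebra is injective, hence isometric.
So the compression of $a$ to $E^\perp$ has norm $\norm{a}$ for every $E$.
Thus each $\Sigma_E$ contains a state $\varphi$ with $\varphi(a)=\norm{a}$.
By compactness so does $\Sigma$.
The Hahn--Banach theorem now shows that $\Sigma$ contains every state.
\end{proof}

We use Kadison's transitivity theorem in the following form \cite[Section~2.8]{Dixmier}.
If $A\subseteq B(H)$ is irreducible, $T\in B(H)$ is selfadjoint and $E\subseteq H$ is finite-dimensional, then some selfadjoint element of $A$ agrees with $T$ on $E$.
We also use the function $\chi(t)=\max\{-1,\min\{t,1\}\}$.
It turns a selfadjoint element into a selfadjoint contraction.

\begin{definition}\label{def:separating}
Let $\varphi$ be a state on $\tilde A$, let $a_1,\dots,a_n\in\tilde A$ and let $\delta>0$.
Let $z\in A$ be a selfadjoint contraction and let $u\in H$ be a unit vector.
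The pair $(z,u)$ \emph{separates} $a_1,\dots,a_n$ at $\varphi$ within $\delta$ if, for all $i,j,k,l$,
\begin{itemize}
\item[(i)] $|\ip{a_iu}{a_ku}-\varphi(a_k^*a_i)|\le\delta$,
\item[(ii)] $|\ip{a_iza_ju}{a_kza_lu}-\varphi(a_k^*a_i)\varphi(a_l^*a_j)|\le\delta$,
\item[(iii)] $\ip{a_iza_ju}{a_ku}=0$.
\end{itemize}
\end{definition}

By (ii), the letters on the two sides of $z$ behave like independent tensor factors.
By (iii), the words that contain $z$ are orthogonal to those that do not.
These are Hilbert space versions of the two conditions in \cite[Definition~2.2]{Omland}.

\begin{lemma}\label{lem:separating}
If $A$ is essential, then a separating pair exists for every choice of $\varphi$, $a_1,\dots,a_n$ and $\delta$.
\end{lemma}

\begin{proof}
After rescaling we may assume that the $a_i$ are contractions.
Call a unit vector $v$ \emph{good} if $|\ip{a_iv}{a_kv}-\varphi(a_k^*a_i)|\le\delta/2$ for all $i,k$.
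By Lemma~\ref{lem:glimm} there are good vectors orthogonal to any given finite-dimensional subspace.

Choose a good vector $u$.
Then (i) holds.
Let $E$ be the span of the vectors $a_ju$, and let $e_1,\dots,e_m$ be an orthonormal basis of $E$.
Choose good vectors $u_1,\dots,u_m$ one after the other.
We require $u_r$ to be orthogonal to $E$, to all $a_i^*E$, and to all $u_s$ and $a_i^*a_ku_s$ with $s<r$.
Then $e_1,\dots,e_m,u_1,\dots,u_m$ are orthonormal and
\begin{equation}\label{eq:orth}
a_iu_r\perp E,\qquad a_iu_r\perp a_ku_s\quad(r\ne s).
\end{equation}

By transitivity there is a selfadjoint $z_0\in A$ with $z_0e_r=u_r$ and $z_0u_r=e_r$ for all $r$.
The vectors $e_r\pm u_r$ are eigenvectors of $z_0$ with eigenvalues $\pm1$.
So the contraction $z=\chi(z_0)\in A$ also sends $e_r$ to $u_r$.

Write $a_ju=\sum_r\lambda_{jr}e_r$.
Then $a_iza_ju=\sum_r\lambda_{jr}a_iu_r$.
The first part of \eqref{eq:orth} gives (iii).
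The second part gives
\[
\ip{a_iza_ju}{a_kza_lu}=\sum_r\lambda_{jr}\overline{\lambda_{lr}}\,\ip{a_iu_r}{a_ku_r}.
\]
We have $\sum_r|\lambda_{jr}\lambda_{lr}|\le1$, and each $u_r$ is good.
So the right hand side is within $\delta/2$ of $\varphi(a_k^*a_i)\ip{a_ju}{a_lu}$.
As $u$ is good, this number is within $\delta/2$ of $\varphi(a_k^*a_i)\varphi(a_l^*a_j)$.
This proves (ii).
\end{proof}

\begin{remark}
The lemma fails for every irreducible algebra that is not essential.
Such an algebra contains the projection $p$ onto a unit vector $v$.
Take $n=1$, $a_1=p$ and $\varphi=\omega_v$.
Since $pzp$ is a multiple of $p$, condition (iii) forces $pzpu=0$.
Then (ii) fails for $\delta<1$.
\end{remark}

\section{Separation}\label{sec:separation}

In this section $A\subseteq B(H)$ and $B\subseteq B(K)$ are essential.

The projective tensor product of two Hilbert spaces is a space of trace class operators.
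We write $\norm{\cdot}_1$ for its norm.
Suppose that the tuples $(\xi_i)$ and $(\xi_i')$ have Gram matrices $G=(\ip{\xi_i}{\xi_k})$ and $G'=(\ip{\xi_i'}{\xi_k'})$.
They are isometric to the rows of $G^{1/2}$ and $G'^{1/2}$.
Hence
\begin{equation}\label{eq:gram}
\Bigl\lVert\sum_i\xi_i\otimes\xi_i'\Bigr\rVert_1=\operatorname{Tr}\bigl|(G^{1/2})^{\mathsf T}G'^{1/2}\bigr| .
\end{equation}
In particular the left hand side is a continuous function of $G$ and $G'$.

A state $\varphi$ on $\tilde A$ defines two semi-inner products, $(a,a')\mapsto\varphi(aa'^*)$ and $(a,a')\mapsto\varphi(a'^*a)$.
Let $H_\varphi^r$ and $H_\varphi^c$ be the resulting Hilbert spaces.
The letters stand for row and column.
Fix a word $\sigma=\sigma_1\sigma_2\in\{rr,rc,cr,cc\}$.
For $f\in\tilde A\odot\tilde B$ let $N_{\varphi,\psi}(f)$ be the trace norm of the image of $f$ in $H_\varphi^{\sigma_1}\odot H_\psi^{\sigma_2}$.
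Put
\[
\norm{f}_\sigma=\sup_{\varphi,\psi}N_{\varphi,\psi}(f),
\]
where $\varphi$ and $\psi$ run over the states of $\tilde A$ and $\tilde B$.

A linear functional $\ell$ is contractive for the Haagerup norm if and only if there are states with $|\ell(a\otimes b)|\le\varphi(aa^*)^{1/2}\psi(b^*b)^{1/2}$ for all $a,b$ \cite{EffrosKishimoto}.
Therefore
\begin{equation}\label{eq:haagerup}
\norm{f}_{rc}=\norm{f}_h=\inf\Bigl\{\Bigl\lVert\sum a_ia_i^*\Bigr\rVert^{1/2}\Bigl\lVert\sum b_i^*b_i\Bigr\rVert^{1/2}:f=\sum a_i\otimes b_i\Bigr\}.
\end{equation}
Passing to an opposite algebra exchanges $r$ and $c$.
So each $\norm{\cdot}_\sigma$ is given by a formula like \eqref{eq:haagerup}, with $\sum xx^*$ for the letter $r$ and $\sum x^*x$ for the letter $c$.
Since
\[
\sum_{i,j}(x_ix_j')(x_ix_j')^*\le\Bigl\lVert\sum_jx_j'x_j'^*\Bigr\rVert\sum_ix_ix_i^*,
\]
and similarly for columns, all four norms are submultiplicative.
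They are dominated by $\norm{\cdot}_\gamma$.
The norm $\norm{\cdot}_\wedge$ is symmetric in the two factors, so it dominates both $\norm{\cdot}_{rc}$ and $\norm{\cdot}_{cr}$.

Let $\cQ_\sigma$ be the completion of $\tilde A\odot\tilde B$ in $\norm{\cdot}_\sigma$.
It is a unital Banach algebra.
The next estimate is our substitute for the additivity of the $\ell^1$-norm.

\begin{lemma}\label{lem:separation}
Let $f\in\cQ_\sigma$, $t\ge0$ and $\eta>0$.
There are selfadjoint contractions $z\in A$ and $w\in B$ with
\[
\norm{f-tf(z\otimes w)f}_\sigma\ge\norm{f}_\sigma+t\norm{f}_\sigma^2-\eta .
\]
\end{lemma}

\begin{proof}
We begin with a finite sum $f=\sum_{i=1}^na_i\otimes b_i$.
Choose states $\varphi$ and $\psi$ such that $N=N_{\varphi,\psi}(f)$ satisfies
\[
N+tN^2\ge\norm{f}_\sigma+t\norm{f}_\sigma^2-\eta/2 .
\]
Let $\xi_i\in L=H_\varphi^{\sigma_1}$ and $\xi_i'\in L'=H_\psi^{\sigma_2}$ be the classes of $a_i$ and $b_i$.
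Then $T=\sum_i\xi_i\otimes\xi_i'$ has trace norm $N$.

Let $\delta>0$.
We claim that there are a selfadjoint contraction $z\in A$ and a state $\varphi'$ with the following property.
In $H_{\varphi'}^{\sigma_1}$, the Gram matrix of the $n+n^2$ elements $a_i$ and $a_iza_j$ is entrywise within $\delta$ of the Gram matrix of the vectors
\[
\xi_i\oplus0\qquad\text{and}\qquad0\oplus(\xi_i\otimes\xi_j)
\]
in the Hilbert space $L\oplus(L\otimes L)$.
If $\sigma_1=c$, this is Lemma~\ref{lem:separating} with $\varphi'=\omega_u$.
If $\sigma_1=r$, apply that lemma to $a_1^*,\dots,a_n^*$ and again put $\varphi'=\omega_u$.
Then
\[
\varphi'\bigl((a_iza_j)(a_kza_l)^*\bigr)=\ip{a_l^*za_k^*u}{a_j^*za_i^*u}
\]
is within $\delta$ of $\varphi(a_ja_l^*)\varphi(a_ia_k^*)=\ip{\xi_i\otimes\xi_j}{\xi_k\otimes\xi_l}$.
The other entries are handled by (i) and (iii).
This proves the claim.
Choose $w\in B$ and $\psi'$ in the same way for $b_1,\dots,b_n$.

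We have
\[
f-tf(z\otimes w)f=\sum_ia_i\otimes b_i-t\sum_{i,j}a_iza_j\otimes b_iwb_j .
\]
Replace the factors on the right by the model vectors.
The resulting tensor is the orthogonal sum $T\oplus(-t\,T\otimes T)$, whose trace norm is $N+tN^2$.
By \eqref{eq:gram}, for small $\delta$ we get
\[
N_{\varphi',\psi'}\bigl(f-tf(z\otimes w)f\bigr)\ge N+tN^2-\eta/2 .
\]
This settles the case of a finite sum.

For general $f$, choose a finite sum $f_0$ with $\rho=\norm{f-f_0}_\sigma\le1$.
For every contraction $b\in\cQ_\sigma$, both $\norm{fbf-f_0bf_0}_\sigma$ and $|\norm{f}_\sigma^2-\norm{f_0}_\sigma^2|$ are at most $\rho(2\norm{f}_\sigma+1)$.
So replacing $f$ by $f_0$ changes each side of the desired inequality by at most $\rho(1+t+2t\norm{f}_\sigma)$, whatever $z$ and $w$ are.
Take $f_0$ so that this number is at most $\eta/3$, and apply the first case to $f_0$ with $\eta/3$.
\end{proof}

\section{Perturbation of the inverse and the proofs}\label{sec:proof}

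We keep the assumptions of Section~\ref{sec:separation} for the next two results.
They follow \cite[Section~4]{Omland}.
Since Lemma~\ref{lem:separation} loses no constant factor, the outcome here is sharp.

\begin{lemma}\label{lem:amplification}
Let $R\in\cQ_\sigma$ have norm $C>0$.
Let $0<s<1/3$ and put $\varepsilon=s/C$.
There are selfadjoint contractions $z\in A$ and $w\in B$ such that, with $b=z\otimes w$, the element $1+\varepsilon Rb$ is invertible and
\[
\norm{(1+\varepsilon Rb)^{-1}R}_\sigma\ge(1+s-3s^2)C .
\]
\end{lemma}

\begin{proof}
Take $z$ and $w$ from Lemma~\ref{lem:separation} with $f=R$, $t=\varepsilon$ and $\eta=s^2C$.
Then $\norm{R-\varepsilon RbR}_\sigma\ge(1+s-s^2)C$.
As $\norm{\varepsilon Rb}_\sigma\le s$, the Neumann series converges and gives
\[
(1+\varepsilon Rb)^{-1}R=R-\varepsilon RbR+\sum_{k\ge2}(-\varepsilon Rb)^kR .
\]
The last sum has norm at most $Cs^2/(1-s)\le2s^2C$.
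\end{proof}

A \emph{selfadjoint series of mass $m$} is a sum
\[
y=\sum_n\varepsilon_n\,z_n\otimes w_n,\qquad\varepsilon_n\ge0,\quad\sum_n\varepsilon_n=m<\infty,
\]
in which $z_n\in A$ and $w_n\in B$ are selfadjoint contractions.
It defines a selfadjoint element of $A\otimes_\gamma B$ of norm at most $m$.
We use the same letter for its image in any of the other algebras.

\begin{proposition}\label{prop:singular}
Let $0\ne f\in\cQ_\sigma$ and let $\theta>1$.
There is a selfadjoint series $y$ of mass at most $\theta/\norm{f}_\sigma$ such that $1+fy$ is not invertible in $\cQ_\sigma$.
\end{proposition}

\begin{proof}
Choose $s\in(0,1/3)$ so small that $\kappa=1+s-3s^2$ satisfies $\kappa/(1-3s)\le\theta$.
Note that $\kappa>1$.

We define $y_n$ inductively so that $1+fy_n$ is invertible and $R_n=(1+fy_n)^{-1}f$ has norm $C_n\ge\kappa^n\norm{f}_\sigma$.
Start with $y_0=0$.
Given $y_n$, apply Lemma~\ref{lem:amplification} to $R_n$.
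It provides $b_n=z_n\otimes w_n$.
Put $\varepsilon_n=s/C_n$ and $y_{n+1}=y_n+\varepsilon_nb_n$.
Then
\[
1+fy_{n+1}=(1+fy_n)(1+\varepsilon_nR_nb_n).
\]
So $1+fy_{n+1}$ is invertible and $R_{n+1}=(1+\varepsilon_nR_nb_n)^{-1}R_n$.
Hence $C_{n+1}\ge\kappa C_n$.

The series $y=\sum_n\varepsilon_nb_n$ has mass at most
\[
\frac{s}{\norm{f}_\sigma}\sum_{n\ge0}\kappa^{-n}=\frac{\kappa}{(1-3s)\norm{f}_\sigma}\le\frac{\theta}{\norm{f}_\sigma}.
\]
If $1+fy$ were invertible, continuity of inversion would give $R_n\to(1+fy)^{-1}f$.
This contradicts $C_n\to\infty$.
\end{proof}

\begin{remark}
No series of mass less than $1/\norm{f}_\sigma$ has this property, by the Neumann series.
So the distance from an invertible $x\in\cQ_\sigma$ to the noninvertible elements is exactly $1/\norm{x^{-1}}_\sigma$.
It does not increase if only selfadjoint series are allowed as perturbations.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
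Both algebras have an irreducible representation with essential image.
These representations are faithful by simplicity.
So we may assume that $A$ and $B$ are essential.

For $f\in A\odot B$ we have
\begin{equation}\label{eq:gt}
\norm{f}_h=\norm{f}_{rc},\qquad
\norm{f}_\wedge\le2\max\{\norm{f}_{rc},\norm{f}_{cr}\},\qquad
\norm{f}_\gamma\le4\max_\sigma\norm{f}_\sigma .
\end{equation}
The equality is \eqref{eq:haagerup}, since the Haagerup norm is injective.
The first inequality is the dual form of the theorem of Haagerup and Musat \cite{HaagerupMusat}.
That theorem writes a contractive functional on $A\otimes_\wedge B$ as $\ell_1+\ell_2$, where $\ell_1$ is bounded for the Haagerup norm, $\ell_2$ is bounded for the transposed Haagerup norm, and the two bounds add up to at most $2$.
For the second inequality, let $\ell$ be a contractive functional on $A\otimes_\gamma B$.
By Haagerup's Grothendieck inequality \cite{Haagerup} there are states with
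\[
|\ell(a\otimes b)|\le\bigl(\varphi_1(aa^*)+\varphi_2(a^*a)\bigr)^{1/2}\bigl(\psi_1(bb^*)+\psi_2(b^*b)\bigr)^{1/2}.
\]
So $\ell$ comes from a contractive bilinear form on $(H^r_{\varphi_1}\oplus H^c_{\varphi_2})\times(H^r_{\psi_1}\oplus H^c_{\psi_2})$.
Splitting this form into its four blocks gives $|\ell(f)|\le\sum_\sigma\norm{f}_\sigma$.

The estimates \eqref{eq:gt} extend to the completions.
Let $0\ne f\in A\otimes_\alpha B$.
We can thus choose $\sigma$ such that $\norm{\cdot}_\sigma$ is dominated by $\norm{\cdot}_\alpha$ and $\norm{f}_\sigma\ge\norm{f}_\alpha/k_\alpha$.
Let $y$ be given by Proposition~\ref{prop:singular}.
Then $-1$ lies in the spectrum of $fy$ in $\cQ_\sigma$, and hence in its spectrum in $A\otimes_\alpha B$.
So $r_\alpha(fy)\ge1$, while $\norm{y}_\gamma\le\theta k_\alpha/\norm{f}_\alpha$.
Rescale $y$ and let $\theta\to1$ to get the lower bound.
The upper bound holds because $r_\alpha(fy)\le\norm{f}_\alpha\norm{y}_\gamma$.

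Finally, let $\Theta$ be a bounded homomorphism on $A\otimes_\alpha B$ that preserves spectral radii.
Then $r_\alpha(fy)\le\norm{\Theta(f)}\,\norm{\Theta}\,\norm{y}_\gamma$.
Hence $\norm{f}_\alpha\le k_\alpha\norm{\Theta}\,\norm{\Theta(f)}$.
\end{proof}

We now return to arbitrary $C^*$-algebras.

\begin{proposition}\label{prop:necessity}
If neither $A$ nor $B$ is of type I, then conditions (b), (c) and (e) of Theorem~\ref{thm:main} all fail.
\end{proposition}

\begin{proof}
Choose irreducible representations $\pi$ of $A$ on $H$ and $\rho$ of $B$ on $K$ with essential images.
Form the algebras $\cQ_\sigma$ from $\pi(A)$ and $\rho(B)$.
Then $\pi\otimes\rho$ extends to a contractive homomorphism $A\otimes_\alpha B\to\cQ_\sigma$ in each of the cases
\[
(\alpha,\sigma)=(h,rc),\quad(\wedge,cr),\quad(\gamma,cc).
\]
A selfadjoint contraction in $\pi(A)$ lifts to a selfadjoint contraction in $A$, by applying $\chi$ to any selfadjoint lift.
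So selfadjoint series lift without change of mass.

Apply Proposition~\ref{prop:singular} to $f=i1\in\cQ_{rc}$, and lift the resulting series to $y\in A\otimes_\gamma B$.
Since $1+iy=i(y-i)$, the number $i$ lies in the spectrum of $y$ in $A\otimes_hB$.
It therefore lies in the spectrum of $y$ in $A\otimes_\wedge B$ and in $A\otimes_\gamma B$.
So (b) and (c) fail.

For (e), put $n=5$.
Choose a unit vector $u$ and orthonormal vectors $e_1,\dots,e_n$ in $H$.
Apply transitivity to the real and imaginary parts of the operators $\ip{\,\cdot\,}{u}e_i$.
This gives $a_i\in A$ with $\pi(a_i)u=e_i$ and $\pi(a_i)^*e_j=\delta_{ij}u$.
The element $d=\sum_ia_ia_i^*$ satisfies $\pi(d)e_j=e_j$.
Replace $a_i$ by $\max\{1,d\}^{-1/2}a_i$.
We then have
\[
\sum_ia_ia_i^*\le1,\qquad\pi(a_i)u=e_i .
\]
In the same way choose a unit vector $v\in K$ and $b_i\in B$ such that $\sum_ib_ib_i^*\le1$ and the vectors $\rho(b_i)v$ are orthonormal.

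Consider the following three cases.
\[
\begin{array}{cccl}
\alpha&\beta&\sigma&\quad g\\[2pt]
h&\min&rc&\sum_ia_i^*\otimes b_i\\[2pt]
\wedge&h&cr&\sum_ia_i\otimes b_i^*\\[2pt]
\gamma&\wedge&cc&\sum_ia_i\otimes b_i
\end{array}
\]
In each case both Gram matrices of $(\pi\otimes\rho)(g)$ at the states $\omega_u$ and $\omega_v$ are the identity.
So $\norm{(\pi\otimes\rho)(g)}_\sigma\ge n$.
In each case we also have $\norm{g}_\beta\le\sqrt n$.
In the first, $g=\sum_i(1\otimes b_i)(a_i^*\otimes1)$ is a contractive row times a contractive column.
In the second, $\norm{g}_h\le1$ by the definition of the Haagerup norm.
In the third, $g$ is the tensor product of the contractive rows $(a_i)$ and $(b_j)$, multiplied by the scalar column $(\delta_{ij})$ of norm $\sqrt n$.

Apply Proposition~\ref{prop:singular} to $(\pi\otimes\rho)(g)$ with $\theta=2$, and lift.
We get $y\in A\otimes_\gamma B$ with $\norm{y}_\gamma\le2/n$ such that $-1$ lies in the spectrum of $gy$ in $A\otimes_\alpha B$.
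But $\norm{gy}_\beta\le2/\sqrt5<1$.
So the spectrum of the element $gy\in A\otimes_\gamma B$ shrinks strictly under $A\otimes_\alpha B\to A\otimes_\beta B$.
Each of the six canonical maps is a composition of some of these three, and a homomorphism never enlarges a spectrum.
Hence (e) fails.
\end{proof}

\section{Type I algebras}\label{sec:typeI}

It remains to show that one type I factor is enough.
The argument also applies when the second factor is any hermitian Banach $*$-algebra with isometric involution.
In the next lemma $B$ and $\alpha$ are of one of two kinds.
\begin{itemize}
\item[(1)] $B$ is a $C^*$-algebra, and $\alpha$ is a submultiplicative norm between $\min$ and $\gamma$.
\item[(2)] $B$ is a unital hermitian Banach $*$-algebra, and $\alpha=\gamma$.
\end{itemize}
In both cases every proper closed left ideal of $B$ is annihilated by a state.
For (1) see \cite[2.9.5]{Dixmier}.
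For (2) see \cite[Section~4.7]{Rickart}, together with the Shirali--Ford theorem \cite[Theorem~11.4.1]{Palmer}.
We write $\pi_\varphi$ for the GNS representation of a state $\varphi$.

\begin{lemma}\label{lem:typeI}
Let $A$ be of type I and let $f\in\cB=A\otimes_\alpha B$.
Suppose that $1-f$ has no left inverse in the unitization of $\cB$.
Then $1$ is an eigenvalue of $(\pi_\varphi\otimes\pi_\psi)(f)$ for some states $\varphi$ on $A$ and $\psi$ on $B$.
\end{lemma}

\begin{proof}
The modular left ideal $\cB(1-f)$ is proper.
Let $M$ be a maximal modular left ideal that contains it, and put $V=\cB/M$.
Then $V$ is a Banach module with $\cB v=V$ for every $v\ne0$.
The class $v_0$ of $f$ is nonzero and satisfies $fv_0=v_0$.

Left multiplication by $a\otimes1$ on $\cB$ is the strong limit of left multiplications by $a\otimes e_\lambda$, where $(e_\lambda)$ is a bounded approximate unit of $B$.
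So it is bounded and preserves $M$.
The same holds for $1\otimes b$.
We obtain commuting bounded representations $\mu$ of $A$ and $\nu$ of $B$ on $V$, with $(a\otimes b)v=\mu(a)\nu(b)v$.

Let $P$ be the kernel of $\mu$.
If an ideal $I$ of $A$ is not contained in $P$, then the closed span of $\mu(I)V$ is a nonzero submodule, so it equals $V$.
It follows that $A/P$ is prime.
Since $A$ is of type I, the quotient $A/P$ has a nonzero commutative hereditary $C^*$-subalgebra.
This subalgebra is again prime, so it equals $\C p$ for a projection $p$.
Define a state $\varphi$ on $A$ by $p(a+P)p=\varphi(a)p$.

Choose a nonzero vector $v_1\in\mu(p)V$.
The slice map $\varphi\otimes\id\colon\cB\to B$ is bounded, and
\begin{equation}\label{eq:slice}
\mu(p)\,gv_1=\nu\bigl((\varphi\otimes\id)(g)\bigr)v_1\qquad(g\in\cB).
\end{equation}
Indeed, this is clear for elementary tensors.
Since $\cB v_1=V$, it follows that $\nu(B)v_1\ne\{0\}$.
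So $\{b\in B:\nu(b)v_1=0\}$ is a proper closed left ideal.
Let $\psi$ be a state that annihilates it.
By \eqref{eq:slice}, the functional $\varphi\otimes\psi$ annihilates the left ideal $\{g\in\cB:gv_1=0\}$.

Put $\Pi=\pi_\varphi\otimes\pi_\psi$, and let $\Omega$ be the tensor product of the two cyclic vectors.
If $gv_1=0$, then $\ip{\Pi(g)\Omega}{\Pi(g')\Omega}=(\varphi\otimes\psi)(g'^*g)=0$ for all $g'\in A\odot B$.
Hence $\Pi(g)\Omega=0$.
So $J(gv_1)=\Pi(g)\Omega$ defines a nonzero module map on $V$.
It is injective because $V$ is simple.
Thus $Jv_0$ is a nonzero vector fixed by $\Pi(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that (a) holds, and let $\alpha$ be one of the four norms.
Condition (1) is symmetric in the two factors, so we may assume that $A$ is of type I.
Let $f\in A\otimes_\alpha B$ be such that $1-f$ is invertible in the unitization of $A\otimes_{\min}B$.
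The representations $\pi_\varphi\otimes\pi_\psi$ extend to $A\otimes_{\min}B$.
So Lemma~\ref{lem:typeI} shows that $1-f$ has a left inverse $1-f'$ with $f'\in A\otimes_\alpha B$.
The image of $1-f'$ is again invertible, so $1-f'$ has a left inverse too.
Hence $1-f$ is invertible.
Thus the map $A\otimes_\alpha B\to A\otimes_{\min}B$ preserves spectra for each $\alpha$.
This gives (d).

Condition (d) implies (e) trivially.
It implies (b) and (c) because $A\otimes_{\min}B$ is a $C^*$-algebra.
By Proposition~\ref{prop:necessity}, each of (b), (c) and (e) implies (a).
\end{proof}

We end with two characterizations that involve a single $C^*$-algebra.

\begin{corollary}
A $C^*$-algebra $A$ is of type I if and only if $A\otimes_\gamma B$ is hermitian for every hermitian Banach $*$-algebra $B$.
\end{corollary}

\begin{proof}
If $A$ is not of type I, take $B=A$ in Theorem~\ref{thm:main}.
Now let $A$ be of type I.
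Adjoining a unit to $B$ keeps it hermitian, and embeds $A\otimes_\gamma B$ as a closed ideal in the new tensor product.
So we may assume that $B$ is unital.
Let $f$ be selfadjoint and let $\lambda$ be nonreal.
A selfadjoint operator has only real eigenvalues.
So $1-f/\lambda$ and its adjoint $1-f/\bar\lambda$ are left invertible by Lemma~\ref{lem:typeI}.
Hence $1-f/\lambda$ is invertible.
\end{proof}

\begin{corollary}
A unital $C^*$-algebra $A$ is of type I if and only if every operator on $A$ of the form
\[
x\mapsto\sum_na_nxb_n,\qquad a_n,b_n\ge0,\quad\sum_n\norm{a_n}\,\norm{b_n}<\infty,
\]
has its spectrum in $[0,\infty)$.
\end{corollary}

\begin{proof}
The rule $M_{a\otimes b}(x)=axb$ defines a representation of $A\otimes_\gamma A^{\op}$ on $A$.
The element $\sum_na_n\otimes b_n$ is positive in $A\otimes_{\min}A^{\op}$.
So the condition holds for type I algebras, by Theorem~\ref{thm:main}.

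Suppose that $A$ is not of type I, and let $\pi(A)\subseteq B(H)$ be essential.
Then $\pi(A)^{\op}$ is essential on the conjugate Hilbert space.
Form $\cQ_{rr}$ from these two algebras.
Let $f=\sum_ia_i\otimes b_i$ be a finite sum in $\cQ_{rr}$, and let $M_f$ act on $B(H)$.
For unit vectors $u,v\in H$,
\[
\sup_{\norm{x}\le1}|\ip{M_f(x)v}{u}|=\Bigl\lVert\sum_i\overline{a_i^*u}\otimes b_iv\Bigr\rVert_1=N_{\omega_u,\omega_v}(f).
\]
By Lemma~\ref{lem:glimm} and \eqref{eq:gram} we get $\norm{M_f}=\norm{f}_{rr}$.
So $\cQ_{rr}$ is a closed unital subalgebra of the algebra of bounded operators on $B(H)$.

Proposition~\ref{prop:singular} with $f=i1$ gives a selfadjoint series whose spectrum in $\cQ_{rr}$ contains $i$.
This spectrum then has a nonreal boundary point $\lambda$.
Boundary points remain in the spectrum in every larger Banach algebra.
Lift the series to $y=\sum_n\varepsilon_nz_n\otimes w_n$ with $z_n,w_n\in A$.
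If $M_y-\lambda$ were invertible on $A$, its second transpose would be invertible on $A^{**}$.
This operator respects every central decomposition of $A^{**}$.
So it would be invertible on the summand $\pi(A)''=B(H)$, which it is not.
Thus $M_y$ has nonreal spectrum on $A$.
Finally,
\[
x+z_nxw_n=\tfrac12(1+z_n)x(1+w_n)+\tfrac12(1-z_n)x(1-w_n).
\]
So $M_y+\sum_n\varepsilon_n$ is an operator of the stated form, and its spectrum is not real.
\end{proof}

\begin{remark}
Let $G$ be a countable discrete group.
By Thoma's theorem \cite{Thoma} and Theorem~\ref{thm:main}, the algebra $C^*(G)\otimes_\gamma C^*(G)$ is hermitian only when $G$ is virtually abelian.
By \cite{Omland}, the algebra $\ell^1(G)\otimes_\gamma\ell^1(G)=\ell^1(G\times G)$ is hermitian for every FC-hypercentral $G$.
The integer Heisenberg group shows that the two conditions differ.
\end{remark}

\section*{AI disclosure and scope}

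This note was written by an AI model and has not been refereed.
It settles the tensor product question for pairs of $C^*$-algebras.
It does not settle the related question from \cite{LeptinPoguntke,Poguntke}, whether $L^1(G)\otimes_\gamma A$ is hermitian for every hermitian locally compact group $G$ and every $C^*$-algebra $A$.
The elements constructed above are infinite sums, whereas the examples on $B(H)$ in \cite{Magajna} have finite length.

\begin{thebibliography}{99}

\bibitem{AMS}
R.~J. Archbold, M.~Mathieu and D.~W.~B. Somerset, \emph{Elementary operators on antiliminal $C^*$-algebras}, Math. Ann. \textbf{313} (1999), 609--616.

\bibitem{Blackadar}
B.~Blackadar, \emph{Operator algebras}, Encyclopaedia Math. Sci. 122, Springer, 2006.

\bibitem{Blecher}
D.~P. Blecher, \emph{Geometry of the tensor product of $C^*$-algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{104} (1988), 119--127.

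\bibitem{Bonic}
R.~A. Bonic, \emph{Symmetry in group algebras of discrete groups}, Pacific J. Math. \textbf{11} (1961), 73--94.

\bibitem{Demmel}
J.~W. Demmel, \emph{On condition numbers and the distance to the nearest ill-posed problem}, Numer. Math. \textbf{51} (1987), 251--289.

\bibitem{Dixmier}
J.~Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{EffrosKishimoto}
E.~G. Effros and A.~Kishimoto, \emph{Module maps and Hochschild--Johnson cohomology}, Indiana Univ. Math. J. \textbf{36} (1987), 257--276.

\bibitem{EffrosRuan}
E.~G. Effros and Z.-J. Ruan, \emph{Operator spaces}, Oxford University Press, 2000.

\bibitem{Glimm}
J.~Glimm, \emph{Type I $C^*$-algebras}, Ann. of Math. (2) \textbf{73} (1961), 572--612.

\bibitem{Haagerup}
U.~Haagerup, \emph{The Grothendieck inequality for bilinear forms on $C^*$-algebras}, Adv. Math. \textbf{56} (1985), 93--116.

\bibitem{HaagerupMusat}
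U.~Haagerup and M.~Musat, \emph{The Effros--Ruan conjecture for bilinear forms on $C^*$-algebras}, Invent. Math. \textbf{174} (2008), 139--163.

\bibitem{Kugler}
W.~Kugler, \emph{On the symmetry of generalized $L^1$-algebras}, Math. Z. \textbf{168} (1979), 241--262.

\bibitem{Kumar}
A.~Kumar, \emph{Operator space projective tensor product of $C^*$-algebras}, Math. Z. \textbf{237} (2001), 211--217.

\bibitem{KumarRajpal}
A.~Kumar and V.~Rajpal, \emph{Symmetry and quasi-centrality of the operator space projective tensor product}, Arch. Math. (Basel) \textbf{99} (2012), 519--529.

\bibitem{Leptin}
H.~Leptin, \emph{On symmetry of some Banach algebras}, Pacific J. Math. \textbf{53} (1974), 203--206.

\bibitem{LeptinPoguntke}
H.~Leptin and D.~Poguntke, \emph{Symmetry and nonsymmetry for locally compact groups}, J. Funct. Anal. \textbf{33} (1979), 119--134.

\bibitem{Magajna}
B.~Magajna, \emph{Sums of products of positive operators and spectra of L\"uders operators}, Proc. Amer. Math. Soc. \textbf{141} (2013), 1349--1360.

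\bibitem{Mathieu}
M.~Mathieu, \emph{Rings of quotients of ultraprime Banach algebras, with applications to elementary operators}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{21} (1989), 297--317.

\bibitem{Omland}
T.~Omland, \emph{Discrete hermitian groups are FC-hypercentral}, arXiv:2610.40226 (2026).

\bibitem{Palmer}
T.~W. Palmer, \emph{Banach algebras and the general theory of $*$-algebras}, Vol.~II, Cambridge University Press, 2001.

\bibitem{Poguntke}
D.~Poguntke, \emph{Rigidly symmetric $L^1$-group algebras}, Sem. Sophus Lie \textbf{2} (1992), 189--197.

\bibitem{Rickart}
C.~E. Rickart, \emph{General theory of Banach algebras}, Van Nostrand, 1960.

\bibitem{Sakai}
S.~Sakai, \emph{On type I $C^*$-algebras}, Proc. Amer. Math. Soc. \textbf{18} (1967), 861--863.

\bibitem{Thoma}
E.~Thoma, \emph{Eine Charakterisierung diskreter Gruppen vom Typ I}, Invent. Math. \textbf{6} (1968), 190--196.

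\bibitem{Timoney}
R.~M. Timoney, \emph{Some formulae for norms of elementary operators}, J. Operator Theory \textbf{57} (2007), 121--145.

\end{thebibliography}

\end{document}
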